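\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Cusp forms as $p$-adic limits: exact rates and split primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahlgren and Samart bounded the rate at which the $U(p)$-iterates of a weakly holomorphic form of level $32$ converge to a CM cusp form when $p$ is inert. We show that their bound is an equality for every such prime and every iterate. We prove the corresponding equality for all weakly holomorphic cusp forms of weight $k\ge2$ whose only pole is at infinity, outside a set of primes which has density zero and is often finite. We also obtain a limit formula for the form of level $32$ at the split primes.
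\end{abstract}
\maketitle

\section{Introduction}

El-Guindy and Ono \cite{EO} discovered a $p$-adic relation between the weight two forms
\begin{align*}
g(z)&=\eta^2(4z)\eta^2(8z)=\sum_{n\ge1}a(n)q^n=q-2q^5-3q^9+\cdots,\\
F(z)&=-g(z)\frac{\eta^6(16z)}{\eta^2(8z)\eta^4(32z)}=\sum_{n\ge-1}C(n)q^n=-q^{-1}+2q^3+q^7-\cdots.
\end{align*}
Write $v_p$ for the least $p$-adic valuation of a coefficient of a $q$-series. In the stronger version due to Ahlgren and Samart \cite[Theorem 1.1]{AS}, the relation says that for primes $p\equiv3\pmod4$ and $m\ge0$ one has
\begin{equation}\label{eq:AS}
v_p(C(p^{2m+1}))=m,\qquad v_p\left(\frac{F|U(p^{2m+1})}{C(p^{2m+1})}-g\right)\ge m+1.
\end{equation}

Hanson and Jameson \cite{HJ}, Dicks \cite{Di} and Dockery \cite{Do} proved similar statements in other one-dimensional spaces, and Kazalicki and Scholl \cite{KS} gave general congruences of the same kind. The first half of \eqref{eq:AS} concerns the coupling constant of Guerzhoy, Kent and Ono \cite{GKO}. Guerzhoy \cite{Gu} and Tajima \cite{Ta1,Ta2} have since proved that this constant is non-zero in much greater generality. For the second half, these papers give lower bounds. Recently Wang \cite{Wa} showed that, for a weakly holomorphic form $f$ and a fixed prime $p\ge5$, the sequence $v_p(f|U(p^n))$ is eventually the sum of a linear and a periodic function, unless an iterate vanishes.

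Here we determine the error exactly, beginning with the first iterate, and we include the primes $p\equiv1\pmod 4$.

\begin{theorem}\label{T:sharp}
For every odd prime $p$ and every $n\ge1$ we have
\begin{equation}\label{eq:sharp}
v_p\bigl(F|U(p^n)-C(p^n)g+p\,C(p^{n-1})\,g|V(p)\bigr)=n.
\end{equation}
In particular $v_p(F|U(p^n))=n$ if $p\equiv1\pmod4$, while if $p\equiv3\pmod4$ then
\[
v_p\left(\frac{F|U(p^{2m+1})}{C(p^{2m+1})}-g\right)=m+1\qquad\text{for all }m\ge0.
\]
\end{theorem}

This is an instance of a general law, which requires neither complex multiplication nor a one-dimensional space. Let $M_k^\infty(N,\chi)$ be the space of weakly holomorphic forms of weight $k$ and character $\chi$ on $\Gamma_0(N)$ which are holomorphic at every cusp except $\infty$. All forms are taken to have algebraic coefficients, and for each $p$ we fix an embedding $\overline\Q\subset\overline\Q_p$.

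\begin{theorem}\label{T:general}
Let $k\ge2$. Suppose that $f=\sum c(n)q^n\in M_k^\infty(N,\chi)$ has a pole at $\infty$ and has constant term zero at every cusp. There are a set of primes $\cE$ and a constant $\delta>0$ with
\begin{equation}\label{eq:thin}
\#\{p\in\cE:p\le x\}\ll x\exp\left(-\delta\,\frac{\log x}{\log\log x}\right)
\end{equation}
such that for every prime $p\notin\cE$ and every $n\ge1$ we have
\begin{equation}\label{eq:general}
\max_{h\in S_k(Np,\chi)}v_p\bigl(f|U(p^n)-h\bigr)=(k-1)n.
\end{equation}
The set $\cE$ may be taken to be finite in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $S_{k+2}(N_0,\chi)=0$, where $N_0$ is the conductor of $\chi$.
\item $\sum_{j\ge1}c(-j)j^{1-k}b(j)\ne0$ for some Eisenstein series $\sum b(j)q^j\in M_k(N,\overline\chi)$.
\end{enumerate}
\end{theorem}

Case (a) includes every level when $\chi$ is trivial and $k\in\{2,4,6,8,12\}$. Every $f$ with a simple pole falls under (a) or (b). When $f$ is attached to a newform, the maximum is attained by the analogue of the cusp form in \eqref{eq:sharp}; see Lemma~\ref{L:lower}. Exceptional primes do occur: Lehner's congruences for the $j$-function show that \eqref{eq:general} fails for its derivative when $p\le11$. We have not been able to decide whether $\cE$ can always be taken to be finite.

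For $p\equiv1\pmod4$ the series $F|U(p^n)$ and $g$ have disjoint supports, so the limit in \eqref{eq:AS} has no direct analogue. A limit formula reappears once Hecke operators are allowed.

\begin{theorem}\label{T:split}
Let $p\equiv1\pmod4$ be prime, and let $\alpha\in\Z_p^\times$ be the unit root of $X^2-a(p)X+p$. There are positive integers $m_i$ prime to $2p$ such that, uniformly in the coefficients,
\[
\lim_{i\to\infty}\frac{F|T(m_i)|U(p^{i!})}{C(m_ip^{i!})}=g(z)-\alpha g(pz).
\]
\end{theorem}

The limit cannot be $g$ itself, since the ordinary projector kills each term of the sequence and does not kill $g$. The $m_i$ come from the Chebotarev density theorem, and we claim no rate of convergence.

All three proofs pass to a form $\phi$ of weight $2-k$ and study its ordinary part. For Theorem~\ref{T:sharp} this part is detected by constant terms, for Theorem~\ref{T:general} by the trace formula in weight $p+1-k$, and for Theorem~\ref{T:split} we isolate a CM form inside it. In Section~\ref{sec:examples} we show that the other two bounds of \cite{AS} are also equalities for $p\ge5$.

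\section{Background}

The operators $U(m)$, $V(m)$, $\Theta=q\,d/dq$ and $T(m)=T_{k,\chi}(m)$ are as in \cite[\S2]{AS}. By \cite[Lemma 2.1]{AS}, the space $M_k^\infty(N,\chi)$ is stable under $T(m)$ for $(m,N)=1$, and it contains $\Theta^{k-1}M_{2-k}^\infty(N,\chi)$. When $p\nmid N$ is fixed we write $U=U(p)$ and $V=V(p)$. The following identities hold for all $q$-series, for $n\ge1$ and for primes $r\nmid N$:
\begin{gather}
f|U^n=f|T(p^n)-\chi(p)p^{k-1}f|T(p^{n-1})|V,\label{eq:UT}\\
(\Theta^j\phi)|U=p^j\,\Theta^j(\phi|U),\qquad
(\Theta^j\phi)|T_{\kappa+2j,\chi}(r)=r^j\,\Theta^j(\phi|T_{\kappa,\chi}(r)).\label{eq:theta}
\end{gather}

Fix $k\ge2$, $N$ and $\chi$. Call $p$ \emph{admissible} if $p>k$, $p\nmid N\varphi(N)$, and either $p\ge5$ or $N=32$. A congruence with no stated modulus is taken modulo the maximal ideal of $\overline\Z_p$. Let $\Mb_\kappa\subset\Mb_\kappa^\infty$ be Katz's spaces of forms over $\overline\F_p$ of weight $\kappa$, level $N$ and character $\chi$, with no poles and with poles only at $\infty$ respectively. We identify forms with their $q$-expansions, so that $\Mb^\infty_\kappa\subset\Mb^\infty_{\kappa+p-1}$. The filtration $w(u)$ is the least weight in which $u$ occurs. For admissible $p$ we use the following standard facts; see \cite[Ch.~1]{K1}, \cite{K2} and \cite[\S\S2--4]{Gr}.
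\begin{enumerate}[(F1)]
\item Forms with algebraic coefficients have bounded denominators. If the expansion of a form at $\infty$ is $p$-integral, or is $\equiv0$, then the same holds at every cusp.
\item For $\kappa\ge2$ the operator $U\equiv T(p)$ preserves $\Mb_\kappa$ and $\Mb_\kappa^\infty$. It permutes the constant terms at the cusps, up to non-zero factors.
\item A form $u\in\Mb_\kappa^\infty$ has $w(u)<\kappa$ exactly when it vanishes at all supersingular points. We have $w(u|V)=p\,w(u)$. A form with no poles and with $w(u)\le0$ is constant.
\item $\Theta$ maps $\Mb_\kappa^\infty$ to $\Mb^\infty_{\kappa+p+1}$, and maps $\Mb_\kappa$ into the cusp forms. At the supersingular points it is multiplication by $\kappa B$, where $B$ is a fixed form of weight $p+1$ which vanishes at none of them. Hence $w(\Theta u)\le w(u)+p+1$, with equality exactly when $p\nmid w(u)$.
\item Every element of $\Mb_\kappa^\infty$ lifts to $M_\kappa^\infty(N,\chi)$. The values of such an element at the supersingular points may be prescribed freely, subject to transforming by $\chi$. Cusp forms of weight $\kappa\ge2$ lift to cusp forms.
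\end{enumerate}
The first two assertions of (F5) hold because the modular curve becomes affine when the cusps above $\infty$ are removed. Note that $\Mb_{p+1-k}$ contains non-zero constants only if $k=2$ and $\chi$ is trivial. Note also that
\begin{equation}\label{eq:UV}
u|U|V=u-\Theta^{p-1}u\qquad\text{in }\overline\F_p(\!(q)\!).
\end{equation}

The first lemma is a case of the theory of Tate's theta cycles \cite{Jo}, \cite[\S3]{Ed}.

\begin{lemma}\label{L:cycle}
Let $p$ be admissible and let $u\in\Mb_{p+1-k}$ be non-constant.
\begin{enumerate}
\item We have $w(\Theta^{k-1}u)=pk$.
\item If $p\ge k+3$ and $u|U=0$, then $\Theta^ku$ is a non-zero cusp form of weight $k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3) we have $w(u)=p+1-k$. None of the numbers $p+1-k+i(p+1)$ with $0\le i\le k-2$ is divisible by $p$, so (F4) gives (1).

In (2) we have $\Theta^{p-1}u=u$ by \eqref{eq:UV}, so $\Theta^ku\ne0$. By (1) and (F4),
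\[
w(\Theta^ku)=k+2+(k+1-s)(p-1)\equiv s+1\pmod p
\]
for some $s\ge1$. This filtration is positive, so $s\le k+1$. If $s\le k$, then each of the next $p-1-k$ applications of $\Theta$ raises the filtration by $p+1$, which contradicts $\Theta^{p-1}u=u$. Thus $s=k+1$.
\end{proof}

The second lemma shows that forms of weight $2-k$ account for the whole space $\Mb_{p+1-k}$.

\begin{lemma}\label{L:generate}
If $p$ is admissible, then every $u\in\Mb_{p+1-k}$ can be written as $\psi_1+\psi_2|U$ with $\psi_1,\psi_2\in\Mb_{2-k}^\infty$.
\end{lemma}

\begin{proof}
Let $\psi_2\in\Mb^\infty_{1-(k-1)p}\subset\Mb^\infty_{2-k}$. By \eqref{eq:UV} and (F4), the form $\psi_2|U|V$ has weight
\[
1-(k-1)p+(p^2-1)=p(p+1-k),
\]
and at the supersingular points it equals $-(p-1)!\,B^{p-1}\psi_2=B^{p-1}\psi_2$. By (F5) we may choose $\psi_2$ so that these are the values of $u|V$. Then $w((u-\psi_2|U)|V)<p(p+1-k)$. It follows from (F3) that $u-\psi_2|U\in\Mb^\infty_{2-k}$.
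\end{proof}

\section{Proof of Theorem~\ref{T:sharp}}

The next proposition is stated in general, since it will be used again in Sections~\ref{sec:general} and~\ref{sec:examples}.

\begin{proposition}\label{P:constant}
Let $p$ be admissible and let $n\ge1$. Suppose that $\phi=\sum d(j)q^j\in M_{2-k}^\infty(N,\chi)$ is $p$-integral, and that $d(-j)=0$ for all positive multiples $j$ of $p$.
\begin{enumerate}
\item Either $\phi|U^n$ is congruent to a constant, or $w(\Theta^{k-1}(\phi|U^n))=pk$.
\item In the first case, $\sum_{j\ge1}d(-j)b(j)\equiv0$ for every $p$-integral $E=\sum b(j)q^j\in M_k(N,\overline\chi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The reduction of $\phi$ lies in $\Mb^\infty_{p+1-k}$, and $\phi|U$ has no pole. So $\phi|U^n$ reduces to an element of $\Mb_{p+1-k}$, and (1) follows from Lemma~\ref{L:cycle}.

In (2) we may assume that $\phi|U^n\equiv0$, after subtracting a constant from $\phi$ if $k=2$ and $\chi$ is trivial. By (F2), the constant term of $\phi$ at every cusp is $\equiv0$. The residues of $\phi E\,dq/q$ on $X_0(N)$ have sum zero. By (F1), those away from $\infty$ are $\equiv0$, and the residue at $\infty$ is $\equiv\sum_{j\ge1}d(-j)b(j)$.
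\end{proof}

We need two facts from \cite[\S3]{AS}. For odd $p$ and $n\ge0$ we have
\begin{equation}\label{eq:ASprop}
F|T(p^n)\equiv C(p^n)g\pmod{p^n}.
\end{equation}
For each prime $\ell\equiv3\pmod4$ there is a form $\phi_\ell\in M_0^\infty(32)$ with integer coefficients such that
\begin{equation}\label{eq:phi}
\phi_\ell=q^{-\ell}+O(q),\qquad F|T(\ell)=\Theta\phi_\ell.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $R$ be the series in \eqref{eq:sharp}. From \eqref{eq:UT} and \eqref{eq:ASprop} we get $v_p(R)\ge n$. Choose $\ell\in\{3,7\}$ different from $p$. Since $g|T(\ell)=0$, equations \eqref{eq:theta} and \eqref{eq:phi} give
\[
R|T(\ell)=p^n\,\Theta(\phi_\ell|U^n).
\]
Suppose that $v_p(R)>n$. Then $\Theta(\phi_\ell|U^n)\equiv0$. Proposition~\ref{P:constant}, applied with
\[
E=\sum_{j\text{ odd}}\sigma_1(j)q^j\in M_2(4),
\]
shows that $p$ divides $\sigma_1(\ell)\in\{4,8\}$, which is impossible. This proves \eqref{eq:sharp}. The other assertions follow from the first half of \eqref{eq:AS}, because $C(j)=0$ unless $j\equiv3\pmod4$.
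\end{proof}

\section{Proof of Theorem~\ref{T:general}}\label{sec:general}

Fix $f$ as in the theorem. ``Large'' will mean larger than a bound which depends on $f$ and not on $n$. We begin with the lower bound, which is obtained by the argument of \cite{AS}; compare also \cite{KS}.

\begin{lemma}\label{L:lower}
For large $p$ and all $n\ge1$ there is $h\in S_k(Np,\chi)$ with $v_p(f|U^n-h)\ge(k-1)n$. Suppose further that $g^*=\sum a^*(j)q^j\in S_k(N,\chi)$ is a newform such that
\[
f|T(r)-a^*(r)f\in\Theta^{k-1}M_{2-k}^\infty(N,\chi)\qquad\text{for all primes }r\nmid N.
\]
Then we may take $h=c(p^n)g^*-\chi(p)p^{k-1}c(p^{n-1})g^*|V$.
\end{lemma}

\begin{proof}
Consider the forms in $M_k^\infty(N,\chi)$ which vanish at the cusps other than $\infty$. By Riemann--Roch they include one with leading term $q^{-m}$ for each $m\ge1$. The same is true for $m=0$ unless $k=2$ and $\chi$ is trivial, in which case all of them have constant term zero at $\infty$. These forms can be chosen as products of finitely many fixed forms with the powers of one non-constant element of $M_0^\infty(N)$. So for large $p$ there are $p$-integral forms $q^{-m}+O(q)$, for all $m\ge1$, with no constant terms.

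If $p$ exceeds the order of the pole of $f$, the principal part of $f|T(p^n)$ is divisible by $p^{(k-1)n}$. Hence for $n\ge0$ we have
\[
f|T(p^n)\equiv h_n\pmod{p^{(k-1)n}}\qquad\text{with }h_n\in S_k(N,\chi).
\]
By \eqref{eq:UT} we may take $h=h_n-\chi(p)p^{k-1}h_{n-1}|V$.

For the second assertion, choose finitely many operators $T(r)-a^*(r)$ whose common kernel in $S_k(N,\chi)$ is spanned by $g^*$. By \eqref{eq:theta} we have $(\Theta^{k-1}\psi)|T(p^n)\equiv0\pmod{p^{(k-1)n}}$ for every $p$-integral $\psi$. So for large $p$ these operators kill $h_n$ modulo $p^{(k-1)n}$. They define a fixed injective linear map on the quotient of $S_k(N,\chi)$ by the line through $g^*$, and this map has a left inverse which is $p$-integral for large $p$. Therefore $h_n\equiv c(p^n)g^*\pmod{p^{(k-1)n}}$.
\end{proof}

We now pass to weight $2-k$. Fix a prime $\ell\equiv1\pmod N$, and let $Q$ be the characteristic polynomial of $T(\ell)$ on $S_k(N,\chi)$. The Fricke involution shows that $Q$ is also the characteristic polynomial on $S_k(N,\overline\chi)$. For $E=\sum b(j)q^j\in M_k(N,\overline\chi)$ put
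\[
\{f,E\}=\sum_{j\ge1}c(-j)j^{1-k}b(j).
\]
A direct calculation gives $\{f|T(\ell),E\}=\{f,E|T(\ell)\}$. So $f|Q(T(\ell))$ pairs to zero with every cusp form. By Serre duality (see \cite[Theorem 3.1]{Bo}), its principal part is that of an element of $\Theta^{k-1}M_{2-k}^\infty(N,\chi)$, and the difference lies in $S_k(N,\chi)$. Therefore
\begin{equation}\label{eq:fphi}
f|Q(T(\ell))^2=\Theta^{k-1}\phi,\qquad \phi=\sum d(j)q^j\in M_{2-k}^\infty(N,\chi).
\end{equation}
The form $\phi$ has a pole, since $T(\ell)$ multiplies the order of a pole by $\ell$. Let $\cE(\phi)$ be the set of admissible primes $p$ for which $\phi$ is $p$-integral and $\phi|U^n$ is congruent to a constant for some $n\ge1$.

\begin{lemma}\label{L:upper}
If $p$ is large and $p\notin\cE(\phi)$, then \eqref{eq:general} holds for all $n\ge1$.
\end{lemma}

\begin{proof}
In view of Lemma~\ref{L:lower}, suppose that $v_p(f|U^n-h)>(k-1)n$ for some $h\in S_k(Np,\chi)$. The operator $Q(T(\ell))$ kills the $p$-old forms. So \eqref{eq:theta} and \eqref{eq:fphi} give $\Theta^{k-1}(\phi|U^n)\equiv h'$ for some $p$-integral, $p$-new form $h'$.

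We bound $w(h')$ by Serre's method \cite[\S3]{S1}. Let $W_p$ be an Atkin--Lehner operator at $p$. In weight $\kappa$, the trace from level $Np$ to level $N$ has the form
\[
\Tr G=G+\zeta p^{1-\kappa/2}G|W_p|U
\]
with $\zeta$ a root of unity. Since $\Tr(h'|W_p)=0$, we have $v_p(h'|W_p)\ge1-k/2$. The form $A=E_{p-1}-p^{p-1}E_{p-1}|V$ satisfies $A\equiv1$ and $v_p(A|W_p)\ge(p+1)/2$. Take $G=h'A^{k-1}$, which has weight $\kappa=pk-p+1$. The second term of $\Tr G$ then has valuation at least $1$, so $h'\equiv\Tr G$ and $w(h')<pk$. Proposition~\ref{P:constant}(1) now gives $p\in\cE(\phi)$, a contradiction.
\end{proof}

To study $\cE(\phi)$ we need Hecke operators of every index. Let $W=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$, and for $m\ge1$ and $\psi\in M_\kappa^\infty(N,\chi)$ define
\[
\psi|t(m)=m^{k-1}\,\psi|W|T_{\kappa,\overline\chi}(m)|W^{-1}.
\]
In weight $\kappa=2-k$ these operators satisfy
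\begin{equation}\label{eq:mult}
t(m)t(m')=\sum_{i\mid(m,m')}\overline\chi(i)\,i^{k-1}\,t(mm'/i^2),
\end{equation}
and $t(r)=\overline\chi(r)r^{k-1}U(r)+V(r)$ for primes $r\nmid N$.

Now let $r$ be a prime dividing $N$. The form $\psi|W$ has poles only at cusps whose denominators are prime to $N$. The maps $z\mapsto(z+j)/r$, $0\le j<r$, preserve the set of remaining cusps, and they send $0$ into this set unless $j=0$. So $t(r)$ preserves $M_\kappa^\infty(N,\chi)$, and in weight $2-k$ it acts on principal parts as $V(r)$. Consequently, on principal parts in weight $2-k$,
\begin{equation}\label{eq:free}
q^{-1}|t(m)=q^{-m}\qquad(m\ge1).
\end{equation}

All the $t(m)$ preserve $p$-integrality in weight $2-k$, and there $t(p)\equiv V$. For $p\nmid m$, the reduction of $t(m)$ is compatible with the inclusion $\Mb^\infty_{2-k}\subset\Mb^\infty_{p+1-k}$ and commutes with $U$.

\begin{lemma}\label{L:nilpotent}
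There is an operator $t^*=\sum_{j\le J}\beta(j)t(j)$, with algebraic coefficients independent of $p$ and with $\beta(J)\ne0$, which is nilpotent on $\Mb_{p+1-k}$ for every large $p\in\cE(\phi)$.
\end{lemma}

\begin{proof}
If $\psi\in M_{2-k}^\infty(N,\chi)$ has principal part $\sum\gamma(j)q^{-j}$, put $t_\psi=\sum\gamma(j)t(j)$. By \eqref{eq:mult} and \eqref{eq:free}, the form $\psi|t_\phi-\phi|t_\psi$ has no pole, so it is constant. The operator $t_0=t(\ell)-\ell^{k-1}-1$ kills any constants in $M_{2-k}^\infty(N,\chi)$. Thus
\[
\psi|t_\phi t_0=\phi|t_\psi t_0.
\]
Let $p\in\cE(\phi)$ be large and let $\psi$ be $p$-integral. Then $t_\psi$ is a $p$-integral combination of operators $t(p)^it(m)$ with $p\nmid m$. We have $\phi|t(p)^i|U^{n+i}\equiv\phi|U^n$, and this is congruent to a constant for all sufficiently large $n$. So the reduction of $\psi|t_\phi t_0$ is killed by a power of $U$. By Lemma~\ref{L:generate} and (F5), the operator $t_\phi t_0$ maps all of $\Mb_{p+1-k}$ into the subspace $Z$ on which $U$ is nilpotent.

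Let $P$ be the characteristic polynomial of $T(\ell)$ on $S_{k+2}(N,\chi)$. For $u\in\Mb_{p+1-k}$, equation \eqref{eq:theta} gives $(\Theta^ku)|T_{k+2,\chi}(\ell)=\ell\,\Theta^k(u|t(\ell))$. By Lemma~\ref{L:cycle}(2), the operator $P(\ell\,t(\ell))$ kills the kernel of $U$. It commutes with $U$, so it is nilpotent on $Z$. We may therefore take $t^*=t_\phi\,t_0\,P(\ell\,t(\ell))$. Its leading coefficient is non-zero by \eqref{eq:mult}, because $\phi$ has a pole.
\end{proof}

\begin{proposition}\label{P:thin}
The set $\cE(\phi)$ satisfies \eqref{eq:thin}.
\end{proposition}

\begin{proof}
For $\kappa>2$ with $\kappa\equiv k\pmod 2$ and any $n\ge1$, the Eichler--Selberg formula \cite[\S12.4]{CS} expresses the trace of $T(n)$ on $S_\kappa(N,\overline\chi)$ as
\begin{equation}\label{eq:ES}
A_1(n)(\kappa-1)n^{\kappa/2-1}-\sum_{s^2<4n}A_2(s,n)\frac{\rho^{\kappa-1}-\overline\rho^{\,\kappa-1}}{\rho-\overline\rho}-\sum_{i\mid n}A_3(i,n)\,i^{\kappa-1}.
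\end{equation}
Here $\rho,\overline\rho$ are the roots of $X^2-sX+n$. The numbers $A_1,A_2,A_3\in\frac1{12}\Z[\chi]$ do not depend on $\kappa$, all their conjugates are $O(n^2)$, and $A_1(n)=0$ unless $n$ is a square. If $N\mid n$ and $r=4n-1>3$ is prime, then
\begin{equation}\label{eq:A2}
A_2(\pm1,n)=\frac{h(-r)}2\sum_{\substack{y\bmod N\\ y^2\mp y\equiv0\ (N)}}\overline\chi(y)=\frac{h(-r)}{2}\,\chi(\pm1),
\end{equation}
where $h(-r)$ is the class number.

Take $\kappa=p+1-k$ with $p>4n$, and reduce \eqref{eq:ES} modulo $p$. By Fermat's theorem, the first and third terms are congruent to numbers which do not depend on $p$. Also $\rho^p\equiv\rho$ or $\overline\rho$, according as $\leg{s^2-4n}p=1$ or $-1$. In these two cases the quotient in the second term is congruent to
\[
P^+=\frac{\rho^{1-k}-\overline\rho^{\,1-k}}{\rho-\overline\rho}\qquad\text{or}\qquad
P^-=\frac{\overline\rho\rho^{-k}-\rho\overline\rho^{\,-k}}{\rho-\overline\rho}.
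\]
Both lie in $n^{-k}\Z$, and
\begin{equation}\label{eq:jump}
P^+-P^-=n^{-k}(\rho^k+\overline\rho^{\,k}).
\end{equation}

Let $x$ be large, let $p\in\cE(\phi)$ with $\sqrt x<p\le x$, and let $m\le\log x$. By \eqref{eq:mult}, the product $t^*t(m)$ is a combination of operators $t(n)$ with $n\le Jm$ and $n\mid J!\,m$, and the coefficient of $t(Jm)$ is $\beta(J)$. So the trace of $t^*t(m)$ on $S_{p+1-k}(N,\chi)$ is congruent to the algebraic number $\tau_m(p)$ obtained from the substitutions above. This number depends on $p$ only through the symbols $\leg{-D}p$ with $0<D\le4Jm$. It lies in a fixed number field, and its denominator and conjugates are $\ll m^{O(1)}$. Lemma~\ref{L:nilpotent} gives $\tau_m(p)\equiv0$. Since $p>\sqrt x$, taking norms shows that
\begin{equation}\label{eq:tau}
\tau_m(p)=0.
\end{equation}

Put $Y=\frac12\log x$. Let $r\equiv-1\pmod{4JN}$ be a prime with $3<r\le Y$, and write $r=4Jm-1$. Suppose that two primes $p,p'$ as above have the same Legendre symbols at $-1$ and at all primes less than $r$, and opposite symbols at $r$. Every number $4n-s^2$ occurring in $\tau_m$ is at most $r+1$. So its prime factors are less than $r$, except when $n=Jm$ and $s=\pm1$. By \eqref{eq:A2} and \eqref{eq:jump}, and since $\chi(-1)=(-1)^k$, we find that
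\[
\tau_m(p)-\tau_m(p')=\pm\frac{\beta(J)\,h(-r)}{Jm}\,(\rho^k+\overline\rho^{\,k}),\qquad\rho=\frac{1+\sqrt{-r}}2.
\]
This is non-zero, because $\rho^k+\overline\rho^{\,k}\equiv1\pmod{Jm}$ and $Jm>1$. That contradicts \eqref{eq:tau}.

Thus, for the primes $p$ under consideration, the symbol at each such $r$ is determined by the earlier symbols. The number $\nu$ of such $r$ satisfies $\nu\gg Y/\log Y$. The symbols at $-1$ and at the primes up to $Y$ are independent characters of $p$ modulo $M$, where $M$ is four times the product of those primes. So the primes $p$ lie in at most $2^{-\nu}M$ classes modulo $M$. Since $M\le x$, we obtain
\[
\#\{p\in\cE(\phi):p\le x\}\le\sqrt x+2^{1-\nu}x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Let $\cE$ be the union of $\cE(\phi)$ and a suitable finite set. The first assertion follows from Lemma~\ref{L:upper} and Proposition~\ref{P:thin}. It remains to show that $\cE(\phi)$ is finite in cases (a) and (b).

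For (a) we adapt the filtration argument used by Serre for the $j$-function \cite[\S6]{S2}. The trace of $\phi$ to level $N_0$ lies in $M_{2-k}^\infty(N_0,\chi)$ and has the same principal part as $\phi$. The trace commutes with $T(p)$ and with multiplication by $E_{p-1}$, and it preserves congruences by (F1). So we may assume that $N=N_0$.

Let $p\in\cE(\phi)$ be large. By Lemma~\ref{L:cycle}(2), the operator $U$ is injective on $\Mb_{p+1-k}$, so $\phi|U$ is already congruent to a constant. Then \eqref{eq:UV} gives $w(\Theta^{p-1}\phi)\le2-k$. On the other hand, the reduction of $\Theta^{k-1}\phi$ is a non-zero form of weight $k$ with a bounded number of zeros, while the number of supersingular points grows with $p$. Its filtration is therefore $k$. Now (F4) gives $w(\Theta^{p-1}\phi)=k+(p-k)(p+1)$, a contradiction.

In case (b), let $E$ be the given Eisenstein series. Since $\ell\equiv1\pmod N$ we have $E|T(\ell)=(1+\ell^{k-1})E$, and $Q(1+\ell^{k-1})\ne0$ by Deligne's bound. So \eqref{eq:fphi} gives
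\[
\sum_{j\ge1}d(-j)b(j)=\pm Q(1+\ell^{k-1})^2\{f,E\}\ne0.
\]
By Proposition~\ref{P:constant}(2), this fixed number is $\equiv0$ for every large $p\in\cE(\phi)$. Hence $\cE(\phi)$ is finite.
\end{proof}

\section{Proof of Theorem~\ref{T:split}}

Let $p\equiv1\pmod4$ and $K=\Q(\sqrt{-1})$. Let $e=\lim_iU^{i!}$ be the ordinary projector, and let $\cM$ be the space of ordinary $p$-adic modular forms of weight $0$ on $\Gamma_0(32)$. We work over a sufficiently large finite extension of $\Q_p$. Let $\TT$ be the algebra generated on $\cM$ by the $T(r)$ for primes $r\nmid2p$, and let $\varepsilon$ be the $p$-adic cyclotomic character. We use the following facts from Hida theory \cite{Hi,Wi}.
\begin{enumerate}[(H1)]
\item The space $\cM$ has finite dimension, and its lattice of integral forms reduces to $\Mb_{p-1}|e$.
\item There is a continuous pseudocharacter $\cT:G_\Q\to\TT$, unramified outside $2p$ and with determinant $\varepsilon^{-1}$, such that $\cT(\mathrm{Frob}_r)=T(r)$. If $\sigma$ lies in a decomposition group at $p$ and lifts $\mathrm{Frob}_p^j$, then $\cT(\sigma)=U^j+\varepsilon(\sigma)^{-1}U^{-j}$.
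\item The semisimple representation attached to a system of eigenvalues of $\TT$ has prime-to-$p$ conductor dividing $32$.
\end{enumerate}
The identity in (H2) holds at classical points, hence in the reduced $\Lambda$-adic algebra generated by $U$ and the $T(r)$, and hence on $\cM$. If $\psi\in M_0^\infty(32)$, then $\psi|U^j$ has no pole for large $j$, so $\psi|e$ is defined and lies in $\cM$.

Let $\lambda$ be the Hecke character of $K$ of conductor $(2+2\sqrt{-1})$ for which $g=\sum\lambda(\mathfrak a)q^{N\mathfrak a}$. Let $\mathfrak p$ be the prime above $p$ determined by our embedding, so that $\lambda(\overline{\mathfrak p})=\alpha$. The series
\[
g_0=\sum_{(\mathfrak a,2\mathfrak p)=1}\lambda(\mathfrak a)^{-1}q^{N\mathfrak a}
\]
is a $p$-adic limit of the $p$-stabilized theta series of $\lambda^{(p-1)p^j-1}$, so it lies in $\cM$. It is an eigenform supported on exponents congruent to $1$ modulo $4$, and
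\begin{equation}\label{eq:g0}
g_0|U=\alpha^{-1}g_0,\qquad\Theta g_0=g(z)-\alpha g(pz).
\end{equation}
This construction is due to Coleman \cite[\S7]{Co}. The representation $\rho_0$ attached to $g_0$ is induced from the character $\lambda_0$ of $G_K$ which corresponds to $\lambda^{-1}$. Let $\cM_0\subset\cM$ be the generalized $\TT$-eigenspace containing $g_0$.

\begin{lemma}\label{L:occurs}
For some prime $\ell\equiv3\pmod4$, the form $\phi_\ell|e$ has a non-zero component in $\cM_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:generate}, (F5), (H1) and Nakayama's lemma, $\cM$ is spanned by the forms $\psi|e$ and $\psi|e|U$ with $\psi\in M_0^\infty(32)$. The translation $z\mapsto z+\frac14$ normalizes $\Gamma_0(32)$ and commutes with $U$. So $g_0$ is a combination of such forms in which each $\psi$ is supported on exponents congruent to $1$ modulo $4$.

Let $m\equiv3\pmod4$ be positive. Some prime $\ell\equiv3\pmod4$ divides $m$ to an odd power. By \eqref{eq:mult}, with $k=2$, we have $t(m)=t(\ell)t'$, where $t'$ is a polynomial in the $t(r)$ for odd primes $r$. By \eqref{eq:free} we have $\phi_\ell|t'=q^{-m}+O(q)$. Each $\psi$ above is therefore a combination of forms $\phi_\ell|t'$.

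The projector $e$ commutes with $t(r)$ for $r\ne p$, and it turns $t(p)=pU+V$ into $pU+U^{-1}$. So $g_0$ lies in the $\TT[U,U^{-1}]$-module generated by the forms $\phi_\ell|e$. The lemma follows.
\end{proof}

\begin{lemma}\label{L:separate}
Let $\rho$ be the representation attached to a system of eigenvalues of $\TT$ other than that of $g_0$. There is $\sigma\in G_\Q$ with $\Tr\rho(\sigma)=0$ and $\Tr\rho_0(\sigma)\ne0$.
\end{lemma}

\begin{proof}
Let $\xi=\lambda_0/\lambda_0^c$, where $c$ is complex conjugation. This character of $G_K$ has infinite order. Choose $\sigma_0$ in an inertia group at $p$ with $\varepsilon(\sigma_0)=-1$. Then $\sigma_0\in G_K$, and (H2) gives $\cT(\sigma_0)=0$. In particular $\xi(\sigma_0)=-1$. If there is $\tau\in G_K$ such that $\rho(\tau)$ is scalar and $\xi(\tau)\ne1$, then $\sigma=\sigma_0\tau$ has the required properties.

Suppose that there is no such $\tau$. Then $\xi$ factors through the projective image of $\rho|_{G_K}$. Its derivative is a non-zero linear form on the Lie algebra of that image, which is a $\Q_p[G_\Q]$-submodule of $\operatorname{ad}^0\rho$. Since $\xi^c=\xi^{-1}$, the quadratic character of $K$ is a constituent of $\operatorname{ad}^0\rho$.

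It follows that $\rho$ is induced from a character $\lambda'$ of $G_K$. By (H2), after conjugating $\lambda'$ if necessary, $\lambda'/\lambda_0$ is unramified above $p$. By (H3) its conductor divides $(2+2\sqrt{-1})$. The ray class group of this modulus is trivial, so $\rho\cong\rho_0$, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{L:rigid}
Suppose that $u\in\cM_0$ is supported on odd exponents and that $u|\cT(\sigma)=0$ for all $\sigma\notin G_K$. Then $u$ is a multiple of $g_0$.
\end{lemma}

\begin{proof}
Assume that $u\ne0$, and let $R$ be the quotient of $\TT$ by the annihilator of $u$. This is a local Artin algebra; let $\mathfrak m$ be its maximal ideal. Since $\rho_0$ is absolutely irreducible, $\cT$ is the trace of a representation over $R$, and such a representation is determined by its trace \cite{Ca,Ny}. The trace vanishes outside $G_K$. So the representation is isomorphic to its twist by the character of $K$, and is induced from a character $\Lambda:G_K\to R^\times$ lifting $\lambda_0$.

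If $\sigma$ lies in an inertia group above $p$, then by (H2) both $\Lambda(\sigma)$ and $\lambda_0(\sigma)$ are roots of $(X-1)(X-\varepsilon(\sigma)^{-1})$. They agree modulo $\mathfrak m$, so they are equal whenever $\varepsilon(\sigma)\ne1$. Such elements generate the inertia group. Thus $\Lambda/\lambda_0$ is unramified outside $2$ and takes values in a pro-$p$ subgroup of $1+\mathfrak m$. By class field theory it is trivial.

So $u$ is a $\TT$-eigenform with the eigenvalues of $g_0$. Applying (H2) to two lifts of $\mathrm{Frob}_p$ on which $\varepsilon$ takes different values, we find that $u|U=\alpha^{-1}u$. These eigenvalues determine all coefficients of odd index from the first one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:split}]
Take $\ell$ as in Lemma~\ref{L:occurs}. By \eqref{eq:phi}, the form $\phi_\ell|e$ is supported on odd exponents, and $\TT$ preserves this property. For each generalized eigenspace other than $\cM_0$, Lemma~\ref{L:separate} gives an operator $\cT(\sigma)$ which is nilpotent there and invertible on $\cM_0$. A product of these sends $\phi_\ell|e$ to a non-zero element of $\cM_0$.

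The operators $\cT(\sigma)$ with $\sigma\notin G_K$ generate a nilpotent ideal on $\cM_0$. We apply as many of them as possible while keeping the result non-zero. Lemma~\ref{L:rigid} then gives $\sigma_1,\dots,\sigma_s\in G_\Q$ such that
\[
\phi_\ell|e|\cT(\sigma_1)\cdots\cT(\sigma_s)=\gamma g_0,\qquad\gamma\ne0.
\]
By the Chebotarev density theorem there are, for each $i$, distinct primes $r_{i,1},\dots,r_{i,s}$ not dividing $2p\ell$ such that $T(r_{i,j})\to\cT(\sigma_j)$ in $\TT$ as $i\to\infty$. Put $m_i=\ell\,r_{i,1}\cdots r_{i,s}$. By \eqref{eq:theta} and \eqref{eq:phi},
\[
\frac{\ell}{m_ip^{i!}}\,F|T(m_i)|U^{i!}=\Theta\bigl(\phi_\ell|U^{i!}|T(r_{i,1})\cdots T(r_{i,s})\bigr).
\]
The operators $T(r_{i,j})$ do not decrease $v_p$, so the right side tends to $\gamma\,\Theta g_0$. The coefficient of $q$ in $F|T(m_i)|U^{i!}$ is $C(m_ip^{i!})$, and it is therefore non-zero for large $i$. Dividing by it and using \eqref{eq:g0} completes the proof.
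\end{proof}

\section{The examples in weights $3$ and $4$}\label{sec:examples}

Let $\chi=\leg{-4}{\cdot}$. The other two pairs of forms treated in \cite{AS} are
\begin{align*}
g_1&=\eta^8(3z), & G&=g_1\left(\frac{\eta^3(z)}{\eta^3(9z)}+3\right)^2=\sum C_1(n)q^n\in M_4^\infty(9),\\
g_2&=\eta^6(4z), & H&=g_2\,\frac{\eta^{12}(8z)}{\eta^4(4z)\eta^8(16z)}=\sum C_2(n)q^n\in M_3^\infty(16,\chi).
\end{align*}

\begin{theorem}\label{T:examples}
Let $p\ge5$ be prime and let $m\ge0$. Then
\begin{align*}
v_p\left(\frac{G|U(p^{2m+1})}{C_1(p^{2m+1})}-g_1\right)&=3m+3&&\text{if }p\equiv2\pmod3,\\
v_p\left(\frac{H|U(p^{2m+1})}{C_2(p^{2m+1})}-g_2\right)&=2m+2&&\text{if }p\equiv3\pmod4.
\end{align*}
\end{theorem}

\begin{proof}
Theorems 4.1 and 5.1 of \cite{AS} give the lower bounds, and show that the denominators have valuations $3m$ and $2m$. Their proofs also provide forms $\psi_2=q^{-2}+O(q)\in M_{-2}^\infty(9)$ and $\psi_3=q^{-3}+O(q)\in M_{-1}^\infty(16,\chi)$, with integer coefficients, such that
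\[
G|T(2)=-\Theta^3\psi_2,\qquad H|T(3)=-\Theta^2\psi_3.
\]
We have $g_1|T(2)=0$ and $g_2|T(3)=0$. By \eqref{eq:theta}, strict inequality would give $\Theta^3(\psi_2|U^{2m+1})\equiv0$ in the first case and $\Theta^2(\psi_3|U^{2m+1})\equiv0$ in the second. Apply Proposition~\ref{P:constant} with the Eisenstein series
\[
\frac{E_4(z)-E_4(3z)}{240}=q+9q^2+\cdots,\qquad
\sum_{n\ge1}\sum_{j\mid n}\chi(n/j)j^2q^n=q+4q^2+8q^3+\cdots.
\]
We obtain $p\mid9$ and $p\mid8$ respectively, and both are impossible.
\end{proof}

\end{document}
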